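\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\title[The isomorphism problem for affine $W$-algebras]{The isomorphism problem for universal affine $W$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B69, 17B08, 17B63, 17B67}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
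\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Lg}{{}^L\mathfrak{g}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We classify the universal affine $W$-algebras $\cW^k(\fg,f)$ up to isomorphism of vertex algebras, for all complex simple Lie algebras $\fg$, all nilpotent elements $f$, and all levels $k$. If $f$ is not principal, we show that the vertex algebra determines $\fg$, the orbit of $f$ up to automorphisms of $\fg$, and $k$. If $f$ is principal and $k$ is not critical, we show that the only ambiguity is Feigin-Frenkel duality. In particular, this duality has no analogue among non-principal $W$-algebras, not even at isolated levels. The isomorphisms are not required to preserve gradings or conformal vectors. The main step is to prove that a non-principal Slodowy slice, regarded as an ungraded Poisson variety, determines its Lie algebra, its nilpotent orbit, and its normalized Casimir function.
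\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Quantum Drinfeld-Sokolov reduction attaches a vertex algebra $\cW^k(\fg,f)$ to a complex simple Lie algebra $\fg$, a nilpotent element $f\in\fg$, and a level $k\in\CC$. The construction is due to Feigin and Frenkel \cite{FF1} for principal $f$, and to Kac, Roan, and Wakimoto \cite{KRW, KW} in general. These \textit{universal affine $W$-algebras} include the universal affine vertex algebras, for which $f=0$, and the Virasoro algebras, for which $\fg=\fsl_2$ and $f\neq 0$.

Different triples $(\fg,f,k)$ can give the same vertex algebra. Write $\kappa=k+h^\vee$ for the shifted level, $r^\vee$ for the lacing number of $\fg$, and $\cW^k(\fg)$ for the $W$-algebra of a principal nilpotent element. Feigin and Frenkel \cite{FF2} discovered that
\begin{equation}\label{eqn:intro_FF}
\cW^k(\fg)\cong\cW^{k'}(\Lg)\qquad\text{if}\qquad r^\vee\kappa\kappa'=1,
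\end{equation}
where $\Lg$ is the Langlands dual Lie algebra. They proved this for generic $k$, and it is now known at all non-critical levels \cite{AFO, AF}. This duality underlies the quantum geometric Langlands correspondence, so one would like to know whether it is the only one. That is, when are two $W$-algebras isomorphic?

Earlier work has mostly been concerned with finding isomorphisms after passing to simple quotients or to cosets, and there are many of these. They include the collapsing levels of \cite{AKMPP, AEM}, the coincidences among simple principal $W$-algebras of classical type classified in \cite{Li, KaL}, and the trialities of \cite{CL}. As far as we know, the isomorphism problem for the universal algebras themselves has not been solved. The usual invariants do not settle it. For every $f\neq 0$, there is a non-trivial involution of the set of non-critical levels which preserves the central charge, the character, and the $C_2$-algebra of $\cW^k(\fg,f)$ (see Remark \ref{rem:numerical}), and for $\fg$ simply laced and $f$ principal this involution is \eqref{eqn:intro_FF}.

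\subsection{Main results on \texorpdfstring{$\cW^k(\fg,f)$}{Wk(g,f)}}

In this paper we solve the isomorphism problem in all types and at all levels:

\begin{thm}[Theorem \ref{thm:classification}]\label{thm:intro_main}
Let $\fg$ and $\fg'$ be complex simple Lie algebras, let $f\in\fg$ and $f'\in\fg'$ be nilpotent, and let $k,k'\in\CC$. Then $\cW^k(\fg,f)\cong\cW^{k'}(\fg',f')$ as vertex algebras if and only if one of the following holds:
\begin{enumerate}
\item Some isomorphism $\fg\rightarrow\fg'$ sends $f$ to $f'$, and $k=k'$.
\item Both $f$ and $f'$ are principal, $\fg'\cong\Lg$, and $r^\vee\kappa\kappa'=1$.
\item Both $f$ and $f'$ are principal, $\kappa=\kappa'=0$, and $\fg$ and $\fg'$ have the same rank.
\end{enumerate}
\end{thm}

In case (3), both algebras are commutative algebras of differential polynomials. The new content of the theorem is that there are no other isomorphisms. Since we do not assume that isomorphisms preserve conformal vectors, the theorem also excludes dualities that change the conformal weights of the generators.

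For principal $f$ and $\kappa\neq 0$, we first show that any isomorphism of vertex algebras can be modified to preserve conformal vectors. The character and central charge then finish the proof except in types $B_n$ and $C_n$ for $n\geq 3$. In these types, we use the hypersurfaces in the spectrum of the Zhu algebra along which simple modules become smaller than Verma modules. We describe these using Arakawa's results \cite{Ar1} on quantum reduction. Infinitely many of them are hyperplanes osculating a rational normal curve, and this leaves an isomorphism no freedom on the Zhu algebra.

\subsection{Poisson isomorphisms of Slodowy slices}

For non-principal $f$, we use the $C_2$-algebra of $\cW^k(\fg,f)$, which is the Poisson algebra of functions on the Slodowy slice $S_f$. We prove:

\begin{thm}[Theorem \ref{thm:slices}]\label{thm:intro_slices}
Assume that $f$ is not principal, and let $\Psi: S_f\rightarrow S_{f'}$ be an isomorphism of Poisson varieties. Then there is an isomorphism $\tau:\fg\rightarrow\fg'$ such that $\tau(f)=f'$ and
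\begin{equation*}
\Psi^*(P\vert_{S_{f'}})=(P\circ\tau)\vert_{S_f}
\end{equation*}
for every invariant polynomial $P$ on $\fg'$.
\end{thm}

The last assertion is what recovers the level. The $C_2$-algebra does not depend on $k$, but the conformal vector maps to the Casimir function divided by $2\kappa$, and Theorem \ref{thm:intro_slices} shows that $\Psi$ cannot rescale the Casimir function.

The corresponding statement for the intersection of $S_f$ with the nilpotent cone is false: the subregular orbits in types $B_n$ and $A_{2n-1}$ give the same Kleinian singularity \cite{Sl1}. The idea of recovering a Weyl group and its reflection representation from a family of Poisson varieties comes from Namikawa's work on Poisson deformations \cite{Na}. Lehn, Namikawa, and Sorger \cite{LNS} determined when $S_f$ is the universal Poisson deformation of its nilpotent part, and the exceptional cases are studied further in \cite{ACET}. Our proof does not use universality and treats all non-principal orbits at once. We obtain the Weyl group from the critical values of the adjoint quotient on $S_f$, the coroots from the Hessian of the discriminant at subregular semisimple points, and the orbit from Springer's correspondence.

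\subsection{Further applications and open problems}

Theorem \ref{thm:intro_slices} also classifies finite $W$-algebras up to filtered isomorphism (Corollary \ref{cor:finite}). Theorem \ref{thm:intro_main} applies to simple $W$-algebras whenever the two universal algebras are already simple. We do not treat proper simple quotients, and we leave the following questions open:

\begin{ques}
Does a non-principal finite $W$-algebra determine $(\fg,f)$ if one forgets its filtration? What is the analogue of Theorem \ref{thm:intro_main} for basic classical Lie superalgebras?
\end{ques}

\subsection{Outline}

Section \ref{sec:prelim} states the known results on Slodowy slices and $W$-algebras that we use. In Section \ref{sec:slices} we prove Theorem \ref{thm:intro_slices}, and in Section \ref{sec:nonprincipal} we deduce the non-principal case of Theorem \ref{thm:intro_main}. Section \ref{sec:principal} treats principal $W$-algebras at non-critical levels. In Section \ref{sec:classification} we combine these results and give the application to finite $W$-algebras.

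\section{Slodowy slices and \texorpdfstring{$W$}{W}-algebras}\label{sec:prelim}

In this section, we fix notation and collect known results. Throughout, $\fg$ is a complex simple Lie algebra of rank $r$ with adjoint group $G$, Cartan subalgebra $\fh$, root system $\Delta$, and Weyl group $W$. We identify $\fg$ with $\fg^*$ and $\fh$ with $\fh^*$ using the invariant form $(\cdot\,\vert\,\cdot)$ for which long roots have square length $2$. Coroots $\alpha^\vee$ are viewed as linear functions on $\fh^*$. Primed symbols denote the corresponding objects for a second simple Lie algebra $\fg'$.

\subsection{Slodowy slices}

Let $\fc=\Spec\CC[\fg]^G=\fh^*/W$, and let $\chi:\fg\rightarrow\fc$ be the adjoint quotient. We will need two invariant polynomials, the Casimir function $Q(x)=(x\vert x)$ and the discriminant $\Pi$, whose restriction to $\fh^*$ is
\begin{equation*}
\Pi=\prod_{\beta\in\Delta}\beta^\vee .
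\end{equation*}
Let $D\subseteq\fc$ be the zero set of $\Pi$, let $\fc^\reg=\fc\setminus D$, and let $\fh^*_\reg$ be the complement of the root hyperplanes. Then $\fh^*_\reg\rightarrow\fc^\reg$ is a Galois cover with group $W$.

Given a nilpotent element $f$, choose an $\fsl_2$-triple $(e,h,f)$, with $e=h=0$ if $f=0$. The Slodowy slice is $S=S_f=f+\fg^e$. We write $\chi_S=\chi\vert_S$, and we write $\cB_f$ for the Springer fiber of $f$, which is connected of dimension $\frac{1}{2}(\dim S-r)$.

\begin{thm}\label{thm:slice_facts}
The slice $S$ has the following properties.
\begin{enumerate}
\item \cite{Sl1} The action map $G\times S\rightarrow\fg$ is smooth, so $S$ is transverse to every orbit that it meets. The map $\chi_S$ is faithfully flat.

\item \cite[Section 3]{GG} Let $\varphi_1,\ldots,\varphi_m$ be independent affine functions that cut out $S$. The matrix of Kirillov-Kostant brackets $\lbrace\varphi_i,\varphi_j\rbrace$ is invertible along $S$, with inverse $(C^{ij})$ say, and the Dirac bracket
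\begin{equation}\label{eqn:Dirac}
\lbrace a\vert_S,b\vert_S\rbrace=\Big(\lbrace a,b\rbrace-\sum_{i,j}\lbrace a,\varphi_i\rbrace C^{ij}\lbrace\varphi_j,b\rbrace\Big)\Big\vert_S
\end{equation}
makes $S$ a Poisson variety. Its symplectic leaves are the connected components of the intersections of $S$ with $G$-orbits.

\item \cite{Sl2, Ho} Over $\fc^\reg$, the map $\chi_S$ is a topological fiber bundle with fibers homotopy equivalent to $\cB_f$. Its monodromy on $H^*(\cB_f,\QQ)$ factors through $\pi_1(\fc^\reg)\rightarrow W$ and is the Springer representation, normalized so that $W$ acts trivially on $H^0$.

\item \cite{Sp, CG} Each irreducible representation of $W$ occurs in the top non-zero cohomology group of $\cB_f$ for exactly one nilpotent orbit $G\cdot f$.
\end{enumerate}
\end{thm}

\subsection{Universal affine \texorpdfstring{$W$}{W}-algebras}

For a vertex algebra $V$, we denote the modes of $a\in V$ by $a_{(n)}$ and the translation operator by $\partial a=a_{(-2)}\vac$. Let $C_2(V)$ be the span of all $a_{(-2)}b$. The \textit{$C_2$-algebra} $R_V=V/C_2(V)$ is a Poisson algebra with product induced by $a_{(-1)}b$ and bracket induced by $a_{(0)}b$ \cite{Zh}. Both $\partial$ and $R_V$ are defined without reference to a grading, so they are preserved by all isomorphisms of vertex algebras.

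We define $\cW^k(\fg,f)$ as in \cite{KRW}, using the grading of $\fg$ by $\frac{1}{2}h$. Up to isomorphism it depends only on $k$ and the isomorphism class of the pair $(\fg,f)$. Recall that $\kappa=k+h^\vee$.

\begin{thm}\label{thm:W_facts}
The vertex algebra $V=\cW^k(\fg,f)$ has the following properties.
\begin{enumerate}
\item \cite{KW} It is $\frac{1}{2}\ZZ_{\geq 0}$-graded and freely generated by $\dim\fg^f$ homogeneous elements of weight at least $1$. If $f$ is principal, these weights are the degrees of $W$.

\item \cite{DSK, Ar2} Hamiltonian reduction gives an isomorphism of Poisson algebras $R_V\cong\CC[S_f]$. If an element of the universal affine vertex algebra with class $P\in\CC[\fg]^G$ agrees with a cocycle modulo the subspace $C_2$ of the BRST complex, then that cocycle has class $P\vert_{S_f}$.

\item \cite{KRW} If $\kappa\neq 0$, then $V$ has a conformal vector $\omega\in V_2$ such that $\omega_{(0)}=\partial$ and $\omega_{(1)}$ is the grading operator. It is represented by the Sugawara vector plus terms that lie in the subspace $C_2$ of the BRST complex.

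\item \cite{FF3} If $\kappa=0$ and $f$ is principal, then $V$ is commutative.

\item \cite{FF2, AFO, AF} The isomorphism \eqref{eqn:intro_FF} holds for all $\kappa\neq 0$.
\end{enumerate}
\end{thm}

By parts (2) and (3), the class of the conformal vector in $R_V$ is
\begin{equation}\label{eqn:omega_class}
\overline{\omega}=\frac{1}{2\kappa}\,Q\vert_{S_f}.
\end{equation}

The critical level can be recognized from the vertex algebra alone:

\begin{lem}\label{lem:critical}
The center of $\cW^k(\fg,f)$ is $\CC\vac$ if and only if $\kappa\neq 0$.
\end{lem}
\begin{proof}
If $\kappa\neq 0$, then a central element is killed by $\omega_{(1)}$, so it lies in $V_0=\CC\vac$. If $\kappa=0$, then the unnormalized Sugawara vector is central in the universal affine vertex algebra, and hence in the BRST complex. It therefore defines a central element of $\cW^k(\fg,f)$. Its class in $R_V$ is $Q\vert_{S_f}$, which is not constant because $\chi_S$ is surjective.
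\end{proof}

\section{Poisson isomorphisms of Slodowy slices}\label{sec:slices}

In this section, we will reconstruct $\fg$ and the orbit of $f$ from the Poisson variety $S=S_f$. We begin with the map $\chi_S$ and its critical values.

\subsection{The adjoint quotient and its critical values}

\begin{lem}\label{lem:center}
The Poisson center of $\CC[S]$ is $\chi_S^*\CC[\fc]$. The Poisson bracket of $\CC[S]$ vanishes if and only if $f$ is principal.
\end{lem}
\begin{proof}
This is well known, but we recall the argument. Invariant functions are constant on symplectic leaves, so they are central. A fiber of $\chi$ over $\fc^\reg$ is a single orbit, and the corresponding fiber of $\chi_S$ is connected by Theorem \ref{thm:slice_facts}(3), so it is a single leaf. Thus a central function is constant on the general fiber of $\chi_S$ and is the pullback of a rational function on $\fc$. This rational function is regular because $\chi_S$ is faithfully flat. Finally, the general leaf has dimension $\dim\fg^e-r$, which is $0$ exactly when $f$ is principal.
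\end{proof}

For $\alpha\in\Delta$, let $\fh_\alpha^\circ$ be the set of $\lambda\in\fh^*$ such that $\alpha^\vee(\lambda)=0$ and $\beta^\vee(\lambda)\neq 0$ for all $\beta\neq\pm\alpha$. The centralizer of any such $\lambda$ is the Levi subalgebra $\fl_\alpha=\fh\oplus\fg_\alpha\oplus\fg_{-\alpha}$, whose derived algebra is $\fsl_2$. Set $J_\alpha=G\cdot\fh_\alpha^\circ$.

\begin{lem}\label{lem:critical_values}
If $f$ is not principal, then $S$ meets $J_\alpha$ for every $\alpha\in\Delta$, and $D$ is the closure of the set of critical values of $\chi_S$. The critical points of $\chi_S$ are the non-regular elements of $\fg$ that lie in $S$.
\end{lem}
\begin{proof}
Choose a parabolic subalgebra $\fl_\alpha\oplus\fn$ with nilradical $\fn$. For $\lambda\in\fh_\alpha^\circ$ we have $\lambda+\fn=\exp(\fn)\cdot\lambda\subseteq J_\alpha$. Letting $\lambda$ tend to $0$ shows that $\overline{J_\alpha}$ contains $G\cdot\fn$. The latter is the closure of a Richardson orbit of dimension $2\dim\fn=\dim\fg-r-2$. This is the subregular orbit, whose closure contains all non-principal nilpotent elements \cite[Sections 4.2 and 7.1]{CM}. Thus $f\in\overline{J_\alpha}$.

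The set $G\cdot S$ is open by Theorem \ref{thm:slice_facts}(1) and contains $f$. So it meets the irreducible set $J_\alpha$ in a dense subset, and $\chi(S\cap J_\alpha)$ is dense in the component $\chi(\ker\alpha^\vee)$ of $D$.

Now let $x\in S$. Since $S$ is transverse to $G\cdot x$ and $\chi$ is constant on $G\cdot x$, the differentials of $\chi_S$ and $\chi$ at $x$ have the same image. By Kostant's criterion \cite{Ko}, $x$ is therefore critical for $\chi_S$ if and only if it is not regular in $\fg$. Elements of $J_\alpha$ are not regular, and every non-regular element maps into $D$. The lemma follows.
\end{proof}

Next we lift isomorphisms of adjoint quotients to Cartan subalgebras. Lifting results of this kind are known for general finite groups (see for example \cite{KLM}). We give a proof because we need the lift to be linear.

\begin{prop}\label{prop:lift}
Let $\psi:\fc\rightarrow\fc'$ be an isomorphism of varieties with $\psi(D)=D'$. Then $\psi$ is induced by a linear isomorphism $\Theta:\fh^*\rightarrow\fh'^*$ which maps the root hyperplanes of $\fg$ bijectively to those of $\fg'$.
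\end{prop}
\begin{proof}
Since $\fh^*$ is simply connected, $\pi_1(\fh^*_\reg)$ is generated by meridians around the root hyperplanes. The map $\fh^*\rightarrow\fc$ ramifies to order $2$ along each hyperplane, so the image of $\pi_1(\fh^*_\reg)$ in $\pi_1(\fc^\reg)$ is the subgroup generated by the squares of all meridians around $D$. The same holds for $\fg'$, and $\psi$ sends meridians to meridians. Thus $\psi$ lifts to a biholomorphism $\Theta:\fh^*_\reg\rightarrow\fh'^*_\reg$.

A linear function $\ell$ on $\fh'^*$ is integral over $\CC[\fc']$, so $\ell\circ\Theta$ satisfies a monic equation with coefficients in $\CC[\fh^*]$. Hence it is locally bounded and of polynomial growth, and so it extends to a polynomial on $\fh^*$. The same argument applies to $\Theta^{-1}$. Thus $\Theta$ extends to an isomorphism of affine varieties $\fh^*\rightarrow\fh'^*$ which matches the irreducible components of the two arrangements.

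For each coroot $\beta'^\vee$ of $\fg'$, the polynomial $\beta'^\vee\circ\Theta$ is now irreducible and vanishes on a root hyperplane of $\fg$. So it is a scalar multiple of a coroot. Since coroots span $\fh'$, it follows that $\Theta$ is linear.
\end{proof}

\subsection{Isotropy Lie algebras and the Hessian of the discriminant}

The root hyperplanes do not distinguish $B_n$ from $C_n$, and they do not fix the scale of $\Theta$. Both defects are repaired by the Poisson bracket near a point of $J_\alpha$.

For $x\in S$, let $\mathfrak{k}_x\subseteq T_x^*S$ be the kernel of the Poisson tensor. It is a Lie algebra under $[d_xa,d_xb]=d_x\lbrace a,b\rbrace$, and Poisson isomorphisms induce isomorphisms between these \textit{isotropy Lie algebras}. The following is the standard description of $\mathfrak{k}_x$.

\begin{lem}\label{lem:isotropy}
Restriction of covectors $\fg=T_x^*\fg^*\rightarrow T_x^*S$ induces an isomorphism of Lie algebras $\fg^x\rightarrow\mathfrak{k}_x$.
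\end{lem}
\begin{proof}
View $a,b\in\fg^x$ as linear functions on $\fg^*$. The Kirillov-Kostant bracket of $a$ or $b$ with any function vanishes at $x$. By \eqref{eqn:Dirac}, $d_x(a\vert_S)$ then lies in $\mathfrak{k}_x$. Moreover, the sum in \eqref{eqn:Dirac} vanishes to second order at $x$, so $d_x\lbrace a\vert_S,b\vert_S\rbrace=d_x([a,b]\vert_S)$. Thus we get a Lie algebra homomorphism.

The subspace $\fg^x$ is the annihilator of $T_x(G\cdot x)$, so transversality shows that this homomorphism is injective. Transversality also gives
\begin{equation*}
\dim\mathfrak{k}_x=\dim S-\dim_x(S\cap G\cdot x)=\dim\fg-\dim G\cdot x=\dim\fg^x.\qedhere
\end{equation*}
\end{proof}

If $x\in S\cap J_\alpha$, then $[\mathfrak{k}_x,\mathfrak{k}_x]\cong\fsl_2$. For a standard basis $(E,H,F)$ of this Lie algebra, set
\begin{equation*}
\Omega_x=H^2+4EF\in\Sym^2\mathfrak{k}_x\subseteq\Sym^2T_x^*S.
\end{equation*}
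Since all automorphisms of $\fsl_2$ are inner, $\Omega_x$ is independent of the basis. So it depends only on the Poisson variety $S$ and the point $x$.

\begin{lem}\label{lem:Hessian}
Let $x\in S$ be conjugate to $\lambda\in\fh_\alpha^\circ$. Then $\Pi\vert_S$ vanishes to second order at $x$, and the quadratic term of its Taylor expansion is $u_\alpha(\lambda)\cdot\Omega_x$, where
\begin{equation*}
u_\alpha(\lambda)=-\prod_{\beta\neq\pm\alpha}\beta^\vee(\lambda)\neq 0.
\end{equation*}
\end{lem}
\begin{proof}
We first expand $\Pi$ on $\fg^*$ at the point $\lambda$. Let $(E,H,F)$ be a standard basis of $[\fl_\alpha,\fl_\alpha]$ with $H=\alpha^\vee$. On $\fh^*$ we have $\Pi=(\alpha^\vee)^2u_\alpha$, where $u_\alpha$ is invariant under the reflection in $\alpha$. By Chevalley's restriction theorem for $\fl_\alpha$,
\begin{equation*}
\Pi\vert_{\fl_\alpha}=(H^2+4EF)\cdot\widetilde{u}_\alpha
\end{equation*}
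for a polynomial $\widetilde{u}_\alpha$ extending $u_\alpha$. The linear functions $E$, $H$, $F$ vanish at $\lambda$. So $\Pi\vert_{\fl_\alpha}$ vanishes to second order at $\lambda$, with quadratic term $u_\alpha(\lambda)(H^2+4EF)$.

We have $\fg=\fl_\alpha\oplus T_\lambda(G\cdot\lambda)$, and $\Pi$ is invariant, so $d\Pi$ vanishes at $\lambda$ and hence along $G\cdot\lambda$. Therefore $T_\lambda(G\cdot\lambda)$ is in the kernel of the Hessian of $\Pi$. It follows that the quadratic term of $\Pi$ on all of $\fg^*$ at $\lambda$ is $u_\alpha(\lambda)(H^2+4EF)\in\Sym^2\fg^\lambda$. Now conjugate $\lambda$ to $x$, restrict to $S$, and apply Lemma \ref{lem:isotropy}.
\end{proof}

\subsection{Reconstruction of the Lie algebra and the orbit}

We can now prove the main result of this section:

\begin{thm}\label{thm:slices}
Assume that $f$ is not principal, and let $\Psi: S_f\rightarrow S_{f'}$ be an isomorphism of Poisson varieties. Then there is an isomorphism $\tau:\fg\rightarrow\fg'$ such that $\tau(f)=f'$ and $\Psi^*(P\vert_{S_{f'}})=(P\circ\tau)\vert_{S_f}$ for all $P\in\CC[\fg']^{G'}$. In particular,
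\begin{equation*}
\Psi^*(Q'\vert_{S_{f'}})=Q\vert_{S_f}.
\end{equation*}
\end{thm}
\begin{proof}
Write $S=S_f$ and $S'=S_{f'}$. By Lemma \ref{lem:center}, $f'$ is not principal, and there is an isomorphism $\psi:\fc\rightarrow\fc'$ with $\chi'_{S'}\circ\Psi=\psi\circ\chi_S$. Lemma \ref{lem:critical_values} shows that $\psi(D)=D'$, so $\psi$ has a linear lift $\Theta$ by Proposition \ref{prop:lift}. Choose a bijection $\beta\mapsto\beta'$ from $\Delta$ to $\Delta'$ such that $(-\beta)'=-\beta'$ and
\begin{equation*}
\beta'^\vee\circ\Theta=c_\beta\,\beta^\vee
\end{equation*}
for scalars $c_\beta=c_{-\beta}\in\CC^\times$. Then $\Psi^*(\Pi'\vert_{S'})=c\cdot\Pi\vert_S$, where $c=\prod_{\beta\in\Delta}c_\beta$.

We claim that $c_\alpha^2=1$ for all $\alpha\in\Delta$. By Lemma \ref{lem:critical_values}, some $x\in S$ is conjugate to a point $\lambda\in\fh_\alpha^\circ$. Set $x'=\Psi(x)$. Its semisimple part is conjugate to $\Theta(\lambda)\in\fh'^{\circ}_{\alpha'}$. Its nilpotent part lies in a copy of $\fsl_2$, and if it were non-zero then $x'$ would be regular. But $x'$ is a critical point of $\chi'_{S'}$ because $x$ is a critical point of $\chi_S$. So $x'$ is conjugate to $\Theta(\lambda)$, and Lemma \ref{lem:Hessian} applies at both $x$ and $x'$. Since $\Psi^*\Omega_{x'}=\Omega_x$, comparing quadratic terms gives
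\begin{equation*}
u_{\alpha'}(\Theta(\lambda))=c\cdot u_\alpha(\lambda).
\end{equation*}
On the other hand, the definition of $u_{\alpha'}$ gives $u_{\alpha'}(\Theta(\lambda))=c\,c_\alpha^{-2}\cdot u_\alpha(\lambda)$. This proves the claim.

Thus the transpose of $\Theta$ maps the coroots of $\fg'$ bijectively to those of $\fg$. By the isomorphism theorem for simple Lie algebras, $\Theta$ is induced by an isomorphism $\tau:\fg\rightarrow\fg'$, and then $\tau$ induces $\psi$ on adjoint quotients. This is the required formula for $\Psi^*$ on invariant polynomials. Also $Q'\circ\tau=Q$, since $\tau$ preserves the normalized invariant forms.

Now use $\tau$ to identify $\fg'$ with $\fg$, so that $\Psi$ is an isomorphism of varieties over $\fc$. Then the two fiber bundles over $\fc^\reg$ have isomorphic monodromy. By Theorem \ref{thm:slice_facts}(3), $H^*(\cB_f,\QQ)\cong H^*(\cB_{f'},\QQ)$ as graded $W$-modules. Comparing the top degrees and using Theorem \ref{thm:slice_facts}(4), we see that $f$ and $f'$ are conjugate. We can therefore compose $\tau$ with an inner automorphism so that $\tau(f)=f'$, and this does not affect invariant polynomials.
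\end{proof}

\section{Non-principal \texorpdfstring{$W$}{W}-algebras}\label{sec:nonprincipal}

In this section, we recover the level of a non-principal $W$-algebra. An isomorphism need not preserve conformal vectors, but it does preserve their zero modes, since these equal $\partial$.

\begin{thm}\label{thm:nonprincipal}
If $f$ is not principal and $\cW^k(\fg,f)\cong\cW^{k'}(\fg',f')$ as vertex algebras, then some isomorphism $\fg\rightarrow\fg'$ sends $f$ to $f'$, and $k=k'$.
\end{thm}
\begin{proof}
Write $V=\cW^k(\fg,f)$ and $V'=\cW^{k'}(\fg',f')$, and let $\Phi:V'\rightarrow V$ be an isomorphism. By Theorem \ref{thm:W_facts}(2), the induced map $R_{V'}\rightarrow R_V$ is pullback by a Poisson isomorphism $\Psi:S_f\rightarrow S_{f'}$. Theorem \ref{thm:slices} shows that $(\fg,f)\cong(\fg',f')$, so it remains to prove $\kappa=\kappa'$. By Lemma \ref{lem:critical}, $\kappa=0$ if and only if $\kappa'=0$, so we may assume that both are non-zero.

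Set $v=\Phi(\omega')$, and write $v=\sum_n v_n$ with $v_n\in V_n$. By \eqref{eqn:omega_class} and Theorem \ref{thm:slices}, the class of $v$ in $R_V$ is
\begin{equation*}
\frac{1}{2\kappa'}\Psi^*(Q'\vert_{S_{f'}})=\frac{1}{2\kappa'}\,Q\vert_{S_f}=\frac{\kappa}{\kappa'}\,\overline{\omega}.
\end{equation*}
The subspace $C_2(V)$ is graded. Since $V_0=\CC\vac$ and $V_{1/2}=0$, its weight-$2$ component is $\partial V_1$. Thus
\begin{equation*}
v_2=\frac{\kappa}{\kappa'}\,\omega+\partial a
\end{equation*}
for some $a\in V_1$.

Because $\Phi$ commutes with $\partial$, we have $v_{(0)}=\partial$ on $V$. The operator $(v_n)_{(0)}$ has degree $n-1$ while $\partial$ has degree $1$, so $\partial=(v_2)_{(0)}$. As $(\partial a)_{(0)}=0$, this says that $\partial=\frac{\kappa}{\kappa'}\,\partial$. Since $V$ is freely generated, $\partial\neq 0$, and so $\kappa=\kappa'$.
\end{proof}

\begin{rem}\label{rem:numerical}
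By the formula in \cite{KRW}, the central charge of $\cW^k(\fg,f)$ has the form
\begin{equation*}
c_0-\frac{h^\vee\dim\fg}{\kappa}-3(h\vert h)\kappa,
\end{equation*}
where $c_0$ is independent of $\kappa$. For $f\neq 0$ it is invariant under $\kappa\mapsto h^\vee\dim\fg/(3(h\vert h)\kappa)$. The character and the $C_2$-algebra do not depend on $\kappa$ at all. Theorem \ref{thm:nonprincipal} shows that for non-principal $f$, this involution relates isomorphic vertex algebras only at its fixed points.
\end{rem}

\section{Principal \texorpdfstring{$W$}{W}-algebras}\label{sec:principal}

We now take $f$ principal and $\kappa\neq 0$. The $C_2$-algebra has zero Poisson bracket in this case, so we will use representation theory instead. The central charge of $\cW^k(\fg)$ is
\begin{equation}\label{eqn:central_charge}
c=r+24(\rho\vert\rho^\vee)-12\left(\frac{(\rho\vert\rho)}{\kappa}+\kappa\,(\rho^\vee\vert\rho^\vee)\right),
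\end{equation}
where $\rho$ and $\rho^\vee$ are the half-sums of the positive roots and coroots \cite{FKW, Ar1}.

\subsection{Reduction to conformal isomorphisms}

\begin{lem}\label{lem:conformal}
Suppose $\kappa,\kappa'\neq 0$. If $\cW^k(\fg)$ and $\cW^{k'}(\fg')$ are isomorphic as vertex algebras, then they are isomorphic as vertex operator algebras.
\end{lem}
\begin{proof}
Identify the two algebras with one vertex algebra $V$. It has two conformal vectors $\omega$ and $\omega'$, with corresponding gradings $V=\bigoplus_n V_n=\bigoplus_n V'_n$. The smallest degree of an irreducible Weyl group is $2$, and it occurs once. So $V_0=\CC\vac$, $V_1=0$, and $V_2=\CC\omega$.

Write $\omega'=\sum_n v_n$ with $v_n\in V_n$. As in the proof of Theorem \ref{thm:nonprincipal}, $(v_2)_{(0)}=\partial$, so $v_2=\omega$. Hence
\begin{equation*}
\omega'_{(1)}=\omega_{(1)}+\sum_{n\geq 3}(v_n)_{(1)},
\end{equation*}
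and each term in the sum strictly raises weights in the grading by $\omega$. Consequently, the lowest non-zero $\omega$-homogeneous component of a non-zero vector in $V'_m$ lies in $V_m$. Projection to this component gives an injection $\pi:V'_m\rightarrow V_m$. Exchanging $\omega$ and $\omega'$ shows that $\dim V_m\leq\dim V'_m$, so $\pi$ is bijective.

If $a\in V'_l$ and $b\in V'_m$, then $a_{(j)}b\in V'_{l+m-j-1}$, and its component in $V_{l+m-j-1}$ is $\pi(a)_{(j)}\pi(b)$. Thus $\pi$ is a vertex algebra automorphism of $V$, and $\pi(\omega')=v_2=\omega$.
\end{proof}

\subsection{Degenerate simple modules}

For $\nu\in\fh^*$, write $\widehat{\nu}$ for an affine weight of level $\kappa$ with finite part $\nu$. Let $M(\widehat{\nu})$ and $L(\widehat{\nu})$ be the Verma and simple $\widehat{\fg}$-modules of highest weight $\widehat{\nu}-\widehat{\rho}$; they have level $k$. We call $\nu$ \textit{antidominant} if $\alpha^\vee(\nu)\notin\ZZ_{>0}$ for all positive $\alpha\in\Delta$. Every $W$-orbit contains an antidominant weight. We will use the following results of Arakawa:

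\begin{thm}[{\cite[Sections 4, 5, and 7]{Ar1}}]\label{thm:Arakawa}
Let $\kappa\neq 0$.
\begin{enumerate}
\item The Zhu algebra of $\cW^k(\fg)$ is isomorphic to $\CC[\fc]$. The simple positive energy module $\mathbf{L}(\nu)$ attached to the point $W\nu\in\fc$ has a one-dimensional top space of conformal weight
\begin{equation*}
h_\nu=\frac{(\nu\vert\nu)}{2\kappa}+\frac{c-r}{24}.
\end{equation*}

\item The ``$-$'' reduction functor is exact on the category $\mathcal{O}$ of $\widehat{\fg}$ at level $k$. It sends $M(\widehat{\nu})$ to a module with character $q^{h_\nu}\prod_{j\geq 1}(1-q^j)^{-r}$. It sends $L(\widehat{\nu})$ to $\mathbf{L}(\nu)$ if $\nu$ is antidominant, and to $0$ otherwise.
\end{enumerate}
\end{thm}

It follows that
\begin{equation}\label{eqn:characters}
q^{h_\nu}\prod_{j\geq 1}(1-q^j)^{-r}=\sum_{\widehat{\mu}\,:\,\mu\text{ antidominant}}[M(\widehat{\nu}):L(\widehat{\mu})]\cdot\ch\mathbf{L}(\mu).
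\end{equation}
Since $\kappa\neq 0$, the Kac-Kazhdan theorem \cite{KK} says that $[M(\widehat{\nu}):L(\widehat{\mu})]\neq 0$ if and only if there is a chain $\widehat{\nu}=\widehat{\nu}_0,\widehat{\nu}_1,\ldots,\widehat{\nu}_l=\widehat{\mu}$ with
\begin{equation}\label{eqn:KK}
\widehat{\nu}_i=\widehat{\nu}_{i-1}-m_i\gamma_i,\qquad m_i=\gamma_i^\vee(\widehat{\nu}_{i-1})\in\ZZ_{>0},
\end{equation}
for positive real roots $\gamma_i$ of $\widehat{\fg}$. For $\gamma=\alpha+j\delta$, where $\delta$ is the basic imaginary root, we have
\begin{equation*}
\gamma^\vee(\widehat{\nu})=\alpha^\vee(\nu)+j\kappa_\alpha,\qquad\kappa_\alpha=\frac{2\kappa}{(\alpha\vert\alpha)}.
\end{equation*}
All weights in such a chain have the same square length, so $h_\mu-h_\nu$ is the coefficient of $\delta$ in $\widehat{\nu}-\widehat{\mu}$.

\begin{defi}
A point $W\nu\in\fc$ is \textit{degenerate} if $\ch\mathbf{L}(\nu)\neq q^{h_\nu}\prod_{j\geq 1}(1-q^j)^{-r}$. It is \textit{degenerate in degree one} if the two coefficients of $q^{h_\nu+1}$ differ.
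\end{defi}

Both properties are preserved by isomorphisms of vertex operator algebras. For $\alpha\in\Delta$ and $t\in\CC$, let $H(\alpha,t)\subseteq\fc$ be the image of the affine hyperplane $\alpha^\vee=t$. It is an irreducible hypersurface which depends only on $t$ and the orbit $W\alpha$. As usual, \textit{very general} means outside a countable union of proper closed subsets.

\begin{prop}\label{prop:degenerate}
Let $\kappa\neq 0$.
\begin{enumerate}
\item Every degenerate point lies in $H(\alpha,m-j\kappa_\alpha)$ for some $\alpha\in\Delta$ and $m,j\in\ZZ_{>0}$. If it is degenerate in degree one, we can take $m=j=1$.

\item For $\alpha\in\Delta$ and $j\in\ZZ_{>0}$, a very general point of $H(\alpha,1-j\kappa_\alpha)$ is degenerate. If $j=1$, it is degenerate in degree one.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), represent the point by an antidominant weight $\nu$. The term $\widehat{\mu}=\widehat{\nu}$ in \eqref{eqn:characters} is $\ch\mathbf{L}(\nu)$, so some other term must occur. In the corresponding chain \eqref{eqn:KK}, the root $\gamma_1$ is not a root of $\fg$, by antidominance. So $\gamma_1=\alpha+j\delta$ with $j\geq 1$, and then $\alpha^\vee(\nu)=m_1-j\kappa_\alpha$ and $h_\mu-h_\nu\geq m_1j$. If the point is degenerate in degree one, we can choose the term so that $h_\mu-h_\nu\leq 1$, which forces $m_1=j=1$.

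For (2), we may replace $\alpha$ by $-\alpha\in W\alpha$. Take $\alpha$ negative if $j\kappa_\alpha\in\ZZ_{<0}$, and positive otherwise. Let $\nu$ be very general subject to $\alpha^\vee(\nu)=1-j\kappa_\alpha$, and set $\mu=\nu-\alpha$, so that $\alpha^\vee(\mu)=-1-j\kappa_\alpha$. For $\beta\neq\pm\alpha$, neither $\beta^\vee(\nu)$ nor $\beta^\vee(\mu)$ is an integer. Since $j\kappa_\alpha\neq 0$, there are three possibilities for the numbers $\pm1-j\kappa_\alpha$: neither is an integer; both are non-positive integers and $\alpha$ is positive; or both are non-negative integers and $\alpha$ is negative. In each case $\nu$ and $\mu$ are antidominant.

Now $\gamma=\alpha+j\delta$ is a positive real root with $\gamma^\vee(\widehat{\nu})=1$. So both $\ch\mathbf{L}(\nu)$ and $\ch\mathbf{L}(\mu)$ occur in \eqref{eqn:characters}, with $h_\mu=h_\nu+j$. As all terms there have non-negative coefficients, (2) follows.
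\end{proof}

\subsection{Type \texorpdfstring{$B_n$}{Bn}}

In this subsection, $\fg=\mathfrak{so}_{2n+1}$ with $n\geq 3$. We use orthonormal coordinates $\nu=(\nu_1,\ldots,\nu_n)$ in which the long roots are $\pm\varepsilon_i\pm\varepsilon_j$ and the short roots are $\pm\varepsilon_i$. Define $s_1,\ldots,s_n$ by
\begin{equation*}
P(t)=\prod_{i=1}^n\left(t-\frac{\nu_i^2}{\kappa}\right)=t^n-s_1t^{n-1}+\cdots+(-1)^ns_n.
\end{equation*}
The Zhu algebra is $\CC[s_1,\ldots,s_n]$, and by Theorem \ref{thm:Arakawa}(1), the class of $\omega$ is
\begin{equation}\label{eqn:Zhu_omega}
[\omega]=\frac{s_1}{2}+\frac{c-n}{24}.
\end{equation}

\begin{lem}\label{lem:smooth}
If $\alpha$ is short, then $H(\alpha,u)$ is the affine hyperplane $P(u^2/4\kappa)=0$ in the coordinates $s_1,\ldots,s_n$. If $\alpha$ is long, then $H(\alpha,u)$ is singular for every $u\in\CC$.
\end{lem}
\begin{proof}
The first statement holds because $\varepsilon_i^\vee(\nu)=2\nu_i$. Now let $\alpha$ be long. If $u=0$, then $H(\alpha,u)$ is the locus where $P$ has a repeated root, which is singular wherever $P$ has a triple root.

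If $u\neq 0$, then a general point $\nu$ with $\nu_1-\nu_2=\nu_2-\nu_3=u$ lies in $\fh^*_\reg$, so $\fh^*\rightarrow\fc$ is \'etale at $\nu$. The preimage of $H(\alpha,u)$ is a finite union of hyperplanes, at least two of which pass through $\nu$. So $H(\alpha,u)$ is singular at $W\nu$.
\end{proof}

\begin{prop}\label{prop:typeB}
If $\kappa,\kappa'\neq 0$ and $\cW^k(\mathfrak{so}_{2n+1})\cong\cW^{k'}(\mathfrak{so}_{2n+1})$ as vertex operator algebras, then $\kappa=\kappa'$.
\end{prop}
\begin{proof}
Identify both Zhu algebras with $\CC[s_1,\ldots,s_n]$ as above, each using its own level. The isomorphism then gives an automorphism $\phi$ of this ring, from the Zhu algebra at level $k'$ to that at level $k$. The central charges agree, so \eqref{eqn:Zhu_omega} shows that $\phi(s_1)=s_1$. We first prove that $\phi$ is the identity.

For a short root $\alpha$ we have $\kappa'_\alpha=2\kappa'$. Set
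\begin{equation*}
a'_j=\frac{(1-2j\kappa')^2}{4\kappa'},\qquad j\in\ZZ_{>0}.
\end{equation*}
These numbers form an infinite set. By Proposition \ref{prop:degenerate}(2) and Lemma \ref{lem:smooth}, a very general point of the hyperplane $P(a'_j)=0$ is degenerate at level $k'$. So $\phi(P(a'_j))=0$ is a smooth irreducible hypersurface whose very general point is degenerate at level $k$. It must be one of the countably many hypersurfaces in Proposition \ref{prop:degenerate}(1), and by Lemma \ref{lem:smooth} it comes from a short root. Since $\phi(P(a'_j))$ is irreducible, we get
\begin{equation}\label{eqn:hyperplanes}
\phi(P(a'_j))\in\CC^\times\cdot P(a_j)
\end{equation}
for some $a_j\in\CC$.

Let $Y$ be the linear span of $1,s_1,\ldots,s_n$. The elements $P(a'_j)$ span $Y$, so \eqref{eqn:hyperplanes} shows that $\phi$ restricts to a linear automorphism of $Y$. In the projective space of $Y$, the points $[P(t)]$ for $t\in\CC$, together with the point $[1]$ at $t=\infty$, form a rational normal curve. By \eqref{eqn:hyperplanes}, $\phi$ sends infinitely many points of this curve into the curve, so it preserves the curve. It also fixes $[1]$, so it acts on the parameter by $t\mapsto at+b$ for some $a\in\CC^\times$ and $b\in\CC$. A projective transformation is determined by its restriction to a rational normal curve. Together with $\phi(1)=1$, this gives
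\begin{equation*}
\phi(P(t))=a^{-n}P(at+b).
\end{equation*}
The coefficient of $t^{n-1}$ yields $\phi(s_1)=(s_1-nb)/a$. Thus $a=1$ and $b=0$, and $\phi$ is the identity.

A very general point of $P(a'_1)=0$ is therefore degenerate in degree one at level $k$. By Proposition \ref{prop:degenerate}(1) and Lemma \ref{lem:smooth}, this hyperplane is $H(\varepsilon_1,1-2\kappa)$, so
\begin{equation*}
\frac{(1-2\kappa)^2}{4\kappa}=\frac{(1-2\kappa')^2}{4\kappa'}.
\end{equation*}
If $\kappa\neq\kappa'$, this means that $\kappa\kappa'=\frac{1}{4}$. But $\rho=(n-\frac{1}{2},\ldots,\frac{1}{2})$ and $\rho^\vee=(n,\ldots,1)$, so equality of the central charges \eqref{eqn:central_charge} would also give
\begin{equation*}
\kappa\kappa'=\frac{(\rho\vert\rho)}{(\rho^\vee\vert\rho^\vee)}=\frac{2n-1}{2n+2}>\frac{1}{4}.
\end{equation*}
Hence $\kappa=\kappa'$.
\end{proof}

\subsection{All types}

\begin{thm}\label{thm:principal}
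Suppose that $\kappa,\kappa'\neq 0$ and $\cW^k(\fg)\cong\cW^{k'}(\fg')$ as vertex algebras. Then either $\fg'\cong\fg$ and $\kappa'=\kappa$, or $\fg'\cong\Lg$ and $r^\vee\kappa\kappa'=1$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:conformal}, the two algebras are isomorphic as vertex operator algebras. So they have the same central charge and the same character
\begin{equation*}
\prod_{i=1}^r\prod_{m\geq d_i}(1-q^m)^{-1},
\end{equation*}
where $d_1,\ldots,d_r$ are the degrees of $W$. The character determines the degrees, and the degrees determine a simple Lie algebra up to exchanging $B_n$ and $C_n$. Thus $\fg'$ is isomorphic to $\fg$ or $\Lg$.

First suppose that $\Lg\cong\fg$. The coroot system of $\fg$ is then isometric to its root system rescaled by $\sqrt{r^\vee}$, so $(\rho^\vee\vert\rho^\vee)=r^\vee(\rho\vert\rho)$. By \eqref{eqn:central_charge}, either $\kappa=\kappa'$ or $r^\vee\kappa\kappa'=1$.

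Otherwise, $\fg$ and $\fg'$ have type $B_n$ or $C_n$ with $n\geq 3$. By Theorem \ref{thm:W_facts}(5), we can replace each algebra of type $C_n$ and shifted level $\xi$ with the algebra of type $B_n$ and shifted level $1/(2\xi)$. Proposition \ref{prop:typeB} then gives $\kappa=\kappa'$ if $\fg\cong\fg'$, and $2\kappa\kappa'=1$ if not.
\end{proof}

\section{Classifying \texorpdfstring{$W$}{W}-algebras up to isomorphism}\label{sec:classification}

We now combine the results of the last two sections.

\begin{thm}\label{thm:classification}
There is a vertex algebra isomorphism $\cW^k(\fg,f)\cong\cW^{k'}(\fg',f')$ if and only if one of the following holds:
\begin{enumerate}
\item Some isomorphism $\fg\rightarrow\fg'$ sends $f$ to $f'$, and $k=k'$.
\item Both $f$ and $f'$ are principal, $\fg'\cong\Lg$, and $r^\vee\kappa\kappa'=1$.
\item Both $f$ and $f'$ are principal, $\kappa=\kappa'=0$, and $\fg$ and $\fg'$ have the same rank.
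\end{enumerate}
At non-critical levels, the same conditions classify these algebras up to isomorphisms that preserve conformal vectors.
\end{thm}
\begin{proof}
In case (1), the construction of the $W$-algebra gives an isomorphism, which preserves conformal vectors if $\kappa\neq 0$. In case (2), Theorem \ref{thm:W_facts}(5) and Lemma \ref{lem:conformal} give such an isomorphism. In case (3), parts (1) and (4) of Theorem \ref{thm:W_facts} show that both algebras are algebras of differential polynomials in $r$ variables.

Conversely, suppose that there is an isomorphism. If one of $f$ and $f'$ is not principal, then (1) holds by Theorem \ref{thm:nonprincipal}. So assume that both are principal. By Lemma \ref{lem:critical}, the levels are both critical or both non-critical. If they are critical, then the $C_2$-algebras are polynomial rings in $r$ and $r'$ variables, so (3) holds. If not, then (1) or (2) holds by Theorem \ref{thm:principal}.
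\end{proof}

Finally, let $U(\fg,f)$ be the finite $W$-algebra with its Kazhdan filtration. Its associated graded Poisson algebra is $\CC[S_f]$ \cite{Pr, GG}. A filtered isomorphism therefore induces a Poisson isomorphism of slices, and Theorem \ref{thm:slices} gives:

\begin{cor}\label{cor:finite}
If $f$ is not principal, then $U(\fg,f)\cong U(\fg',f')$ as filtered algebras if and only if some isomorphism $\fg\rightarrow\fg'$ sends $f$ to $f'$.
\end{cor}

\end{document}
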